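\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\Pset}{\mathcal{P}}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\PI}{\mathcal{P}_{m,I}}
\newcommand{\W}{\mathcal{W}_{m+1}}
\newcommand{\la}{\lambda}
\newcommand{\qbinom}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\cc}{cc}

\title{Higher $k$-measures of Partitions, Hall--Littlewood Functions\\ and Modular Durfee Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

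\begin{document}
\maketitle

\begin{abstract}
The $k$-measure of a partition is the first in a sequence of Greene--Kleitman invariants. We determine the joint distribution of the whole sequence for every $k$, keeping track of residue classes, both for ordinary partitions and for those with distinct parts. Each value of the sequence is counted by a single Hall--Littlewood function. This refines identities of Andrews, Chern and Li and of Irving. We also read the sequence from Irving's generalized Burge code, show that it is equidistributed with a modular analogue of the successive Durfee squares, and give a formula for the case of bounded parts. Finally, we construct the modular extension of Burge's hook correspondence that Irving asked for.
\end{abstract}

\section{Introduction}

Write $\Pset$ for the set of integer partitions and $\Dset$ for those without repeated parts. The size, length and conjugate of $\la\in\Pset$ are $|\la|$, $\ell(\la)$ and $\la'$. A collection of parts is \emph{$k$-distinct} if any two of them differ by at least $k$. We study the following statistics.

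\begin{defn}
For $k\ge1$ and $r\ge0$, the \emph{$r$-th $k$-measure} $\mu_k^{(r)}(\la)$ is the largest number of parts of $\la$ that can be covered by $r$ disjoint $k$-distinct subpartitions.
\end{defn}

For instance, $\la=(11,9,6,4,2,2,1)$ splits into $(9,4,1)$, $(11,6,2)$ and $(2)$, and its first three $3$-measures are $3,6,7$.

The statistic $\mu_k=\mu_k^{(1)}$ is the \emph{$k$-measure} of Andrews, Bhattacharjee and Dastidar~\cite{ABD}, who proved that $\mu_2$ and the side of the Durfee square are equidistributed over partitions of $n$. Andrews, Chern and Li~\cite{ACL} found the distribution of $\mu_k$ over $\Pset$ and $\Dset$ for all $k$. Irving~\cite{Irv} then extended a correspondence of Burge~\cite{Bur}, and used it to refine their identities by residue classes.

It is convenient to treat $\Pset$ and $\Dset$ together. Fix $m\ge1$ and $I\subseteq[m]=\{1,\dots,m\}$. An integer is \emph{strict} if it is congruent modulo $m$ to an element of $I$. Let $\PI$ be the set of partitions in which no strict part is repeated. A part $a+jm$ with $a\in[m]$ has \emph{class} $a$, \emph{level} $j$ and weight $x_at^j$, and $\wt(\la)$ is the product of the weights of the parts. Setting $x_a=y_aq^a$ and $t=q^m$ makes $q$ record size and $y_a$ the number of parts of class $a$. Define
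\begin{equation}\label{eq:order}
 p\prec p' \iff p'-p>m,\quad\text{or}\quad p'-p=m\text{ and $p$ is strict}.
\end{equation}
This partially orders the parts of $\la$, equal parts being incomparable. Let $\mu^{(r)}(\la)$ be the largest size of a union of $r$ chains. The two main cases are
\begin{equation}\label{eq:cases}
 \Pset=\Pset_{k-1,\emptyset}\quad(k\ge2)\qquad\text{and}\qquad \Dset=\Pset_{k,[k]}\quad(k\ge1).
\end{equation}
In both, the chains are the $k$-distinct subpartitions, so $\mu^{(r)}=\mu_k^{(r)}$. With $(z;t)_j=\prod_{i=0}^{j-1}(1-zt^i)$, Irving's main theorem takes the following form.

\begin{thm}[\cite{Irv}]\label{thm:irving}
In each of the cases~\eqref{eq:cases},
\[
 \sum_{\la\in\PI}z^{\mu^{(1)}(\la)}\wt(\la)
 =(z;t)_\infty\sum_{j\ge0}\frac{z^j}{(t;t)_j}\,
 \frac{\prod_{a\in I}(-x_a;t)_j}{\prod_{a\in[m]\setminus I}(x_a;t)_j}.
\]
\end{thm}

Our purpose is to replace $\mu^{(1)}$ by the entire sequence $\mu^{(1)},\mu^{(2)},\dots$. By Greene's theorem on finite posets~\cite{Gre2}, there is a partition $\nu$ of $\ell(\la)$ such that
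\[
 \mu^{(r)}(\la)=\nu'_1+\dots+\nu'_r\qquad\text{for all }r,
\]
and $\nu_1+\dots+\nu_s$ is then the largest size of a union of $s$ antichains. We call $\nu$ the \emph{shape} $\sh(\la)$.

Let $P_\nu$ and $Q'_\nu$ be the ordinary and modified Hall--Littlewood functions with parameter $t$, and put $n(\nu)=\sum_i\binom{\nu'_i}{2}$ and $b_\nu(t)=\prod_i(t;t)_{\nu'_i-\nu'_{i+1}}$. For a symmetric function $g$, let $g^I$ be its image under the specialization of power sums
\[
 p_r\longmapsto\sum_{a\in[m]\setminus I}x_a^r+(-1)^{r-1}\sum_{a\in I}x_a^r .
\]
Thus $g^\emptyset=g(x_1,\dots,x_m)$ and $g^{[m]}=(\omega g)(x_1,\dots,x_m)$, where $\omega$ is the usual involution. Here is our main result.

\begin{thm}\label{thm:main}
For all $m\ge1$, all $I\subseteq[m]$ and every partition $\nu$,
\[
 \sum_{\la\in\PI,\ \sh(\la)=\nu}\wt(\la)=\frac{t^{n(\nu)}}{b_\nu(t)}\,(Q'_\nu)^I .
\]
In particular, the partitions with $\mu_k^{(r)}=\nu'_1+\dots+\nu'_r$ for all $r$ are counted according to size by
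\[
 q^{(k-1)n(\nu)}P_\nu(q,q^2,\dots;q^{k-1})\ \text{ in }\Pset,
 \qquad\text{and by}\qquad
 q^{kn(\nu)}(\omega P_\nu)(q,q^2,\dots;q^{k})\ \text{ in }\Dset,
\]
for $k\ge2$ and $k\ge1$ respectively.
\end{thm}

Theorem~\ref{thm:irving} follows on summing over $\nu$ with the Cauchy identity. For $\Pset$ and $k=2$ the formula becomes the Andrews--Gordon summand $q^{\sum_i\nu_i'^2}/b_\nu(q)$. That case is known through Warnaar's particle content~\cite{War} and Kur\c{s}ung\"oz's Gordon marking~\cite{Kur}. A particle decomposition for $k=3$, with different summands, appears in~\cite{FJMMT}.

Next we read the shape from the Burge code. Let $\W$ be the set of words on $[m+1]$ whose last letter is $m+1$ and whose penultimate letter, if any, is not. Write $a\lhd c$ if $a<c$ or $a=c\in I$. An \emph{$I$-ascent} of a word $w$ is an index $i$ with $w_i\lhd w_{i+1}$. Let $\asc(w)$ be the number of these and $\comaj(w)$ their sum. Section~\ref{sec:code} defines a bijection $\Omega:\PI\to\W$ which, in the cases~\eqref{eq:cases}, is Irving's $\Omega_{\alpha,k}$ or $\Omega_{\beta,k}$. In those cases he proved the weight formula below and the case $r=1$ of the last assertion.

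\begin{thm}\label{thm:code}
If $w=\Omega(\la)$ then $\wt(\la)=t^{\comaj(w)}\prod_{w_i\le m}(x_{w_i}/t)$. For every $r\ge1$, the measure $\mu^{(r)}(\la)$ is the maximum of $\asc(v^1)+\dots+\asc(v^r)$ over disjoint subsequences $v^1,\dots,v^r$ of $w(m+1)^{r-1}$.
\end{thm}

We turn to Durfee squares. In the $m$-modular diagram, a part of level $j$ is a \emph{row} of length $j+1$. The \emph{reading order} lists the rows of class $1$, then those of class $2$, and so on. Within class $a$ the lengths increase if $a\in I$ and weakly decrease otherwise.

\begin{defn}
Scan the rows of $\la\in\PI$ in reading order, marking a row whenever its length exceeds the number of rows already marked. The marked rows form the \emph{diagonal}, and $d_1(\la)$ is their number. Deleting them and repeating gives further diagonals, of sizes $d_2(\la),d_3(\la),\dots$.
\end{defn}

For $m=1$ and $I=\emptyset$, these are the sides of Andrews' successive Durfee squares~\cite{And}.

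\begin{thm}\label{thm:durfee}
Let $m\ge1$ and $I\subseteq[m]$.
\begin{enumerate}
\item The sequences $(\mu^{(r)})_{r\ge1}$ and $(d_1+\dots+d_r)_{r\ge1}$ are equidistributed over the partitions in $\PI$ of any given weight.
\item The operators $\theta_1,\dots,\theta_{m+1}$ of Section~\ref{sec:hooks} induce a bijection $\Theta:\PI\to\W$ such that $\Theta^{-1}\Omega$ preserves weight and sends $\mu^{(1)}$ to $d_1$.
\end{enumerate}
\end{thm}

This extends the theorem of~\cite{ABD} to all $k$, to all higher measures and to distinct parts. (Binner~\cite{Bin} has proposed a different extension for $\mu_k$.) For $m=1$ and $I=\emptyset$ the $\theta_a$ are Burge's hook-building operators, so part~2 supplies the $(k-1)$-modular version sought in~\cite[Section~4]{Irv}. The rule defining $d_1$ is the one Skandera~\cite{Ska} applied to inversion codes, and for $I=\emptyset$ the case $r=1$ of part~1 is a counterpart of Carnevale's theorem on multiset permutations~\cite{Car}.

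Section~\ref{sec:code} proves Theorem~\ref{thm:code}. Section~\ref{sec:HL}, which does not depend on it, proves Theorem~\ref{thm:main}. Section~\ref{sec:durfee} proves Theorem~\ref{thm:durfee}. Section~\ref{sec:bounded} gives a polynomial version of Theorem~\ref{thm:main} for parts bounded by any multiple of $m$.

\section{Greedy Chains and the Burge Code}\label{sec:code}

\begin{convention}
A \emph{configuration} is a finite multiset of integers, of any sign, in which no strict integer is repeated. Unions are multiset unions. The order~\eqref{eq:order}, the measures and the shape are defined for configurations as for partitions.
\end{convention}

\subsection{Forward and Backward Chains}

We use two properties of the order repeatedly. If $a'\le a\prec b\le b'$ then $a'\prec b'$, and elements lying among $m$ consecutive integers form an antichain.

The \emph{forward chain} $c_1\prec c_2\prec\cdots$ of a configuration starts at its least element, and $c_{i+1}$ is the least element with $c_i\prec c_{i+1}$, for as long as one exists. The \emph{backward chain} is chosen in the same way from the top down.

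\begin{lem}\label{lem:greedy}
If $C$ is the forward or backward chain of $\la$, then $\mu^{(r)}(\la)=|C|+\mu^{(r-1)}(\la\setminus C)$ for $r\ge1$.
\end{lem}

\begin{proof}
By symmetry let $C$ be the forward chain. It suffices to find an optimal family of $r$ disjoint chains that has $C$ as a member. Let $i\le|C|$, and suppose the first chain of an optimal family is $c_1\cdots c_{i-1}X$, where $X$ does not begin with $c_i$. All elements of $X$ exceed $c_i$. If a copy of $c_i$ is unused, then $X$ is nonempty by optimality, and we replace its least element by $c_i$. Otherwise another chain has the form $Yc_iZ$, and we replace the two chains by $c_1\cdots c_iZ$ and $YX$. By induction the first chain can be made to begin with $C$, and it then equals $C$.
\end{proof}

Let $T(\la)$ be obtained from $\la$ by adding $m$ to each element of its forward chain $C$.

\begin{lem}\label{lem:T}
The map $T$ is a shape-preserving bijection on configurations, and $C+m$ is the backward chain of $T(\la)$.
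\end{lem}

\begin{proof}
Let $J(c)$ be the open interval $(c,c+m)$ if $c$ is strict, and the closed interval $[c,c+m]$ otherwise. For a chain $C=\{c_1\prec c_2\prec\cdots\}$ and a configuration $H$, we claim that the following are equivalent:
\begin{enumerate}[(a)]
\item $C\cup H$ is a configuration with forward chain $C$;
\item every element of $H$ lies in some $J(c_i)$;
\item $(C+m)\cup H$ is a configuration with backward chain $C+m$.
\end{enumerate}
Assume (a), let $h\in H$, and take the last $c_i\le h$. Then $c_i\not\prec h$, and $h\ne c_i$ if $c_i$ is strict, so $h\in J(c_i)$. Now assume (b). A strict $c_i$ lies in no $J(c_j)$, so $C\cup H$ is a configuration, and its least element is $c_1$. If $c_i\prec h\in J(c_j)$ then $j>i$, so $h\ge c_{i+1}$. This gives (a). The equivalence of (b) and (c) is the mirror image.

Hence $T$ is a bijection whose inverse lowers the backward chain by $m$. By Lemma~\ref{lem:greedy}, both $\la=C\cup H$ and $T(\la)$ have $r$-th measure $|C|+\mu^{(r-1)}(H)$.
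\end{proof}

\subsection{The Encoding}

For $a\le m$ let $\hat a$ be the configuration $\{a-m\}$, and for $a=m+1$ let $\hat a=\emptyset$. For $\la\in\PI$ put
\[
 \alpha_a(\la)=T(\la\cup\hat a)\in\PI .
\]
In the cases~\eqref{eq:cases} these are the operators $\alpha_a$ and $\beta_a$ of~\cite{Irv}. By Lemma~\ref{lem:T}, if $a\le m$ then $\alpha_a$ is a bijection onto the partitions whose backward chain has least element $a$. Likewise $\alpha_{m+1}$ is a bijection onto those whose backward chain has no element $\le m$. These images partition $\PI$, and every application increases size except for $\alpha_{m+1}(\emptyset)=\emptyset$. So each $\la\in\PI$ equals $\alpha_{w_1}\cdots\alpha_{w_l}(\emptyset)$ for a unique $w\in\W$, and we set $\Omega(\la)=w$.

\subsection{Proof of Theorem~\ref{thm:code}}

The word statistic in the theorem is a variant of one used by Lewis, Lyu, Pylyavskyy and Sen~\cite{LLPS} for box-ball systems. The multiset $B$ below plays the role of the carrier in that theory.

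Fix $r\ge1$. For a multiset $B=\{b_1,\dots,b_r\}$ of letters and a word $v$, let $A(B;v)$ be the maximum of $\sum_i\asc(b_iv^i)$ over disjoint subsequences $v^1,\dots,v^r$ of $v$. Put $\hat B=\bigcup_i\hat b_i$. We show that if $B$ repeats no letter of $I$, and $w=\Omega(\la)$, then
\begin{equation}\label{eq:carrier}
 A\bigl(B;w(m+1)^{r-1}\bigr)=\mu^{(r)}(\la\cup\hat B).
\end{equation}
Taking every $b_i=m+1$ gives the stated formula for $\mu^{(r)}(\la)$.

If $w$ has length one, both sides of~\eqref{eq:carrier} equal $|\hat B|$. Otherwise let $c=w_1$ and $\la=\alpha_c(\kappa)$. Let $b$ be the largest letter of $B$ with $b\lhd c$, and put $\epsilon=1$. If there is no such letter, let $b=\max B$ and $\epsilon=0$. The multiset $B'=B-b+c$ repeats no letter of $I$. By induction on the length of $w$, it is enough to prove
\begin{equation}\label{eq:step}
 A(B;cv)=\epsilon+A(B';v)\qquad\text{and}\qquad
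 \mu^{(r)}(\la\cup\hat B)=\epsilon+\mu^{(r)}(\kappa\cup\hat B').
\end{equation}

For the first identity, note that $A(B;cv)$ is the largest of $A(B;v)$ and the numbers $[b_i\lhd c]+A(B-b_i+c;v)$, where $[\,\cdot\,]$ is $1$ or $0$ according to truth. Changing one letter of $B$ changes $A(B;v)$ by at most one, and lowering a letter cannot decrease it. If $\epsilon=1$, the first remark shows that the choice $b_i=b$ is at least as good as any that gains no ascent, and the second that it is best among those that do. If $\epsilon=0$, then $B'$ arises from $B$, and from each $B-b_i+c$, by weakly lowering one letter. So $b_i=b$ is again best.

For the second identity, the backward chain of $\la\cup\hat B$ first runs through that of $\la$. The latter ends at $c$ if $c\le m$, and above $m$ if $c=m+1$. It can therefore be continued by $b_i-m$ exactly when $b_i\lhd c$, and it takes at most one element of the antichain $\hat B$. Thus
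\[
 T^{-1}(\la\cup\hat B)=
 \begin{cases}
 \kappa\cup\hat B'\cup\{b-2m\}&\text{if }\epsilon=1,\\
 \kappa\cup\hat B'\cup\hat b&\text{if }\epsilon=0,
 \end{cases}
\]
and by Lemma~\ref{lem:T} this configuration has the same measures as $\la\cup\hat B$.

If $\epsilon=1$, then $b-2m$ precedes every element of $\kappa\cup\hat c$, and so precedes all but at most $r-1$ elements of $\kappa\cup\hat B'$. Among any $r$ disjoint chains of $\kappa\cup\hat B'$, possibly empty, there is therefore one to which it can be added. So it raises $\mu^{(r)}$ by one.

If $\epsilon=0$ we may assume $b\le m$, since otherwise $\hat b=\emptyset$. Then $c\le b\le m$, and $\hat B'\cup\hat b$ is an antichain of $r+1$ minimal elements, of which $b-m$ is the largest. Any $r$ chains miss one of these, and it can be used in place of $b-m$. So $\hat b$ does not affect $\mu^{(r)}$. This proves~\eqref{eq:step}.

Finally, passing from $\kappa$ to $\alpha_c(\kappa)$ multiplies the weight by $t^{\mu^{(1)}(\alpha_c(\kappa))}$, and by a further $x_c/t$ if $c\le m$. The weight formula follows from the case $r=1$, since $\sum_i\asc(w_iw_{i+1}\cdots)=\comaj(w)$. \qed

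\section{Some Hall--Littlewood Theory}\label{sec:HL}

We identify the series in Theorem~\ref{thm:main} by two opposite triangularity properties. This is the strategy of Haglund, Haiman and Loehr~\cite{HHL}, and the involution in Lemma~\ref{lem:lower} is modelled on theirs.

\subsection{Standard Facts}

Symmetric functions have coefficients in $\mathbb{Q}((t))$, partitions are compared in dominance order, and Gaussian binomials have base $t$. We use the following facts from~\cite[Ch.~III]{Mac}.

\begin{enumerate}[(H1)]
\item The bases $P_\nu$ and $Q'_\nu$ are dual for the Hall inner product. Equivalently, $\sum_\nu Q'_\nu(x)P_\nu(z)=\prod_{i,j}(1-x_iz_j)^{-1}$.
\item $Q'_\nu$ is $s_\nu$ plus a combination of Schur functions $s_\eta$ with $\eta>\nu$.
\item The automorphism $\rho:p_r\mapsto(1-t^r)p_r$ sends $Q'_\nu$ to $b_\nu(t)P_\nu$. Also $P_\nu$ is the monomial symmetric function $\mathsf m_\nu$ plus a combination of $\mathsf m_\eta$ with $\eta<\nu$.
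\item Put $c_\nu=t^{n(\nu)}/b_\nu(t)$. Then $P_\nu(1,t,\dots,t^{j-1})$ is $c_\nu(t;t)_j/(t;t)_{j-\ell(\nu)}$ for $j\ge\ell(\nu)$ and is zero otherwise. In particular $P_\nu(1,t,t^2,\dots)=c_\nu$.
\item If $|\nu|=|\kappa|+r$, the coefficient of $P_\nu$ in $e_rP_\kappa$ is $\prod_i\left[\begin{smallmatrix}\nu'_i-\nu'_{i+1}\\ \nu'_i-\kappa'_i\end{smallmatrix}\right]$.
\end{enumerate}

For $S\subseteq[n-1]$, let $L_S^I$ be the sum of $x_{a_1}\cdots x_{a_n}$ over all $a_1\le\dots\le a_n$ in $[m]$ such that, whenever $a_i=a_{i+1}$, we have $i\in S\iff a_i\in I$. Taking $I=\emptyset$ and $m\to\infty$ gives the fundamental quasisymmetric function $L_S$. The superization principle~\cite[Section~2.4]{HHLRU}, \cite[Section~4]{HHL} states that
\begin{equation}\label{eq:super}
 \text{if }g=\sum_S\gamma_SL_S\text{ is symmetric, then }g^I=\sum_S\gamma_SL_S^I .
\end{equation}

\subsection{Level Words}

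The \emph{level word} of $\la\in\PI$ lists the levels of its parts in reading order. For any word $u=u_1\cdots u_n$ of nonnegative integers, put $|u|=\sum u_i$ and $\Asc(u)=\{i:u_i<u_{i+1}\}$. Order the positions of $u$ by
\begin{equation}\label{eq:wordorder}
 i\prec j\iff u_j\ge u_i+2,\quad\text{or}\quad u_j=u_i+1\text{ and }i<j,
\end{equation}
and let $\sh(u)$ be the shape of this poset. It does not depend on $m$ or $I$. A related Greene-type invariant of cocharge words occurs in Blasiak's work on catabolizability~\cite{Bla}.

\begin{lem}\label{lem:level}
The partitions in $\PI$ with level word $u$ all have shape $\sh(u)$, and their total weight is $t^{|u|}L^I_{\Asc(u)}$.
\end{lem}

\begin{proof}
The class sequences $a_1\le\dots\le a_n$ that can accompany $u$ are exactly those in the definition of $L^I_{\Asc(u)}$. This gives the weight. Since $|a_j-a_i|<m$, the relation $a_i+u_im\prec a_j+u_jm$ holds if $u_j\ge u_i+2$ and fails if $u_j\le u_i$. If $u_j=u_i+1$, it holds exactly when $a_i<a_j$ or $a_i=a_j\in I$. By the definition of the reading order, this means $i<j$.
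\end{proof}

For $\nu\vdash n\ge1$ define
\[
 G_\nu=\sum_{\sh(u)=\nu}t^{|u|}L_{\Asc(u)} .
\]

\begin{lem}\label{lem:upper}
Order the nonnegative integers in reverse. Then $\sh(u)$ is constant on Knuth classes. The series $G_\nu$ is symmetric, and is a combination of $s_\eta$ with $\eta\ge\nu$.
\end{lem}

\begin{proof}
A Knuth move exchanges two adjacent unequal letters. If they differ by at least two, the poset is unchanged up to isomorphism. The remaining moves are
\[
 (j+1,\,j,\,j+1)\leftrightarrow(j,\,j+1,\,j+1)\qquad\text{and}\qquad
 (j,\,j+1,\,j)\leftrightarrow(j,\,j,\,j+1).
\]
Reversing a word and subtracting its letters from a constant dualizes the poset and interchanges these moves. So we need only treat the first.

Name the three letters so that the move is $x\,y\,x'\to y\,x\,x'$. Its only effect on the poset is to add the relation $y\prec x$, so every new antichain is an old one. In both posets $y\prec x'$, while $x$ and $x'$ are incomparable and have the same relations with all elements other than $y$. Take $s$ disjoint old antichains, and suppose one of them, $A$, contains both $x$ and $y$. Then $x'\notin A$. If $x'$ belongs to another of the antichains, move $x$ into it. If not, replace $y$ by $x'$ in $A$. Either way we get $s$ new antichains of the same total size. Hence the shape is preserved.

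Under the Robinson--Schensted correspondence for the reversed order, $\Asc(u)$ is the descent set of the recording tableau. A Knuth class whose insertion tableau has shape $\eta$ therefore contributes $t^{|u|}s_\eta$. By~\cite{Gre1}, $\eta_1+\dots+\eta_s$ is the largest size of a union of $s$ weakly decreasing subsequences of $u$. Every antichain of~\eqref{eq:wordorder} is weakly decreasing, so $\eta\ge\nu$.
\end{proof}

Together with~\eqref{eq:super}, the last two lemmas give
\begin{equation}\label{eq:GI}
 G_\nu^I=\sum_{\la\in\PI,\ \sh(\la)=\nu}\wt(\la)\qquad\text{for every $m$ and $I$}.
\end{equation}
We now use this with a set $I$ that is neither empty nor all of $[m]$.

\begin{lem}\label{lem:lower}
$\rho(G_\nu)$ is a combination of $\mathsf m_\eta$ with $\eta\le\nu$.
\end{lem}

\begin{proof}
Take $m=2n$ and $I=\{n+1,\dots,2n\}$. For $a\in[n]$ set $x_a=z_a$ and $x_{m+1-a}=-tz_a$. Then $p_r^I=(1-t^r)p_r(z)$, so~\eqref{eq:GI} expresses $\rho(G_\nu)(z_1,\dots,z_n)$ as a signed sum over partitions of shape $\nu$. Every positive integer is uniquely of one of the forms
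\[
 jm+a\quad(\text{not strict, weight }t^jz_a),\qquad
 jm+1-a\quad(\text{strict, weight }-t^jz_a),
\]
with $a\in[n]$. In either case say that it has \emph{type} $a$ and \emph{height} $j$, and call it \emph{high} if $j\ge a$.

Suppose $\la$ has a high part. Let $a$ be the least type of a high part, and $j\ge a$ the greatest height of a part of type $a$. Put $p=jm+1-a$ and $p'=jm+a$. If $p$ is a part, replace it by $p'$. Otherwise replace one copy of $p'$ by $p$. This does not alter $a$ or $j$, so it is a sign-reversing involution on the partitions in $\PI$ having a high part.

We claim that it preserves the poset. For any other part $b$,
\[
 p\prec b\iff b\ge p+m,\qquad p'\prec b\iff b>p'+m .
\]
These conditions differ only if $b$ has height $j+1$ and type at most $a$, which the choice of $a$ and $j$ excludes. Similarly,
\[
 b\prec p\iff b\le p-m,\qquad b\prec p'\iff b<p'-m .
\]
These differ only if $b$ has height $j-1$ and type less than $a$. Such a part would be high, because $j-1\ge a-1$, contrary to the choice of $a$. This proves the claim.

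Only partitions without high parts survive the cancellation. In such a partition, all parts of type at most $s$ lie in $[1,sm]$, so they form a union of $s$ antichains. Every surviving monomial $z^\eta$ thus has $\eta_1+\dots+\eta_s\le\nu_1+\dots+\nu_s$ for all $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The case $\nu=\emptyset$ is trivial, so let $\nu\vdash n\ge1$ and expand $G_\nu$ in the basis $Q'_\eta$. Lemma~\ref{lem:upper} and (H2) show that only $\eta\ge\nu$ occur. Lemma~\ref{lem:lower} and (H3) show that only $\eta\le\nu$ occur. So $G_\nu$ is a scalar multiple of $Q'_\nu$.

By~\eqref{eq:GI} with $I=\emptyset$, the sum $\sum_{\nu\vdash n}G_\nu$ is the degree $n$ part of $\prod_{a\ge1,\,j\ge0}(1-x_at^j)^{-1}$. By (H1) and (H4) this is $\sum_{\nu\vdash n}c_\nu Q'_\nu$. Hence
\begin{equation}\label{eq:G}
 G_\nu=c_\nu Q'_\nu ,
\end{equation}
and~\eqref{eq:GI} gives the main formula. By (H3), $Q'_\nu(x)/b_\nu(t)$ is $P_\nu$ evaluated at the variables $x_at^j$, $j\ge0$, and the same holds with $\omega$ applied to both functions. For $x_a=q^a$ and $t=q^m$ these variables are $q,q^2,\dots$, which gives the two special cases. \qed

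\medskip
To recover Theorem~\ref{thm:irving}, now for arbitrary $I$, note that $\mu^{(1)}(\la)=\ell(\sh\la)$. By (H4) and Euler's expansion of $1/(z;t)_\infty$,
\[
 c_\nu z^{\ell(\nu)}=(z;t)_\infty\sum_{j\ge0}\frac{z^j}{(t;t)_j}P_\nu(1,t,\dots,t^{j-1}).
\]
Multiply by $(Q'_\nu)^I$, sum over $\nu$, and apply (H1).

\section{Modular Durfee Squares}\label{sec:durfee}

\subsection{Successive Diagonals}

All the diagonals can be built in one scan, in which each row joins the first diagonal whose current size is less than the length of the row. A row of length $l$ joins diagonal $i>1$ only when $d_i<l\le d_{i-1}$, so the sizes always form a partition. (With independent geometric lengths, this is the growth rule for Jordan types of random triangular matrices; see~\cite{Bor}.)

\begin{lem}\label{lem:class}
Suppose the diagonals have sizes $M_i=\kappa'_i$ before class $a$ is scanned. Let $\nu\supseteq\kappa$, and put $N_i=\nu'_i$ and $\delta_i=N_i-M_i$. The choices of class $a$ that produce sizes $N_i$ have total weight $x_a^{|\nu|-|\kappa|}$ times
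\[
 \prod_{i\ge1}t^{\delta_iM_i+\binom{\delta_i}2}\qbinom{M_{i-1}-M_i}{\delta_i}\quad\text{if }a\in I,
 \qquad
 \prod_{i\ge1}t^{\delta_i(N_i-1)}\qbinom{N_{i-1}-M_i}{\delta_i}\quad\text{if }a\notin I.
\]
Here $M_0=N_0=\infty$ and $\left[\begin{smallmatrix}\infty\\ \delta\end{smallmatrix}\right]=1/(t;t)_\delta$.
\end{lem}

\begin{proof}
Let $a\in I$. We claim that a row of length $l\in(M_i,M_{i-1}]$ joins diagonal $i$. The earlier diagonals refuse it. By induction, the rows of class $a$ already on diagonal $i$ have distinct lengths in $(M_i,l)$, so that diagonal has size less than $l$. Thus we are choosing $\delta_i$ distinct lengths in $(M_i,M_{i-1}]$ for each $i$.

Let $a\notin I$. The lengths weakly decrease, so a diagonal that refuses one row refuses the rest of the class. The first $\delta_1$ rows must therefore join diagonal $1$, the next $\delta_2$ must join diagonal $2$, and so on. This happens exactly when the lengths in the $i$-th group lie in $[N_i,N_{i-1}]$ for each $i$.
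\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:durfee}(1)]
The sequence $d=(d_1,d_2,\dots)$ depends only on the level word, so we may put $D_\nu=\sum_{d(u)=\nu'}t^{|u|}L_{\Asc(u)}$. By Lemma~\ref{lem:level}, \eqref{eq:super}, \eqref{eq:GI} and~\eqref{eq:G}, it suffices to prove $D_\nu=c_\nu Q'_\nu$.

The first product in Lemma~\ref{lem:class} equals
\[
 \frac{t^{n(\nu)-n(\kappa)}\,b_\kappa(t)}{\prod_i(t;t)_{\delta_i}(t;t)_{M_i-N_{i+1}}}
 =\frac{c_\nu}{c_\kappa}\prod_i\qbinom{N_i-N_{i+1}}{\delta_i},
\]
where all three expressions are zero if some $M_i<N_{i+1}$. Take $I=[m]$ and apply (H5) once for each class. In the total weight of the partitions with $d=\nu'$, the coefficient of $x_1^{r_1}\cdots x_m^{r_m}$ is $c_\nu\langle Q'_\nu,e_{r_1}\cdots e_{r_m}\rangle$. This is also its coefficient in $c_\nu\,\omega Q'_\nu$.

Now $L_S^{[m]}=L_{S^c}(x_1,\dots,x_m)$, where $S^c=[n-1]\setminus S$. As $m$ is arbitrary, the linear involution $L_S\mapsto L_{S^c}$ sends $D_\nu$ to $c_\nu\,\omega Q'_\nu$. By~\eqref{eq:super} this involution acts as $\omega$ on symmetric functions. Hence $D_\nu=c_\nu Q'_\nu$.
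\end{proof}

As a consequence, the series in Theorem~\ref{thm:main} has an explicit subtraction-free form. It is the sum, over chains $\emptyset=\nu^0\subseteq\dots\subseteq\nu^m=\nu$, of the product of the $m$ weights in Lemma~\ref{lem:class}.

\subsection{A Modular Hook Correspondence}\label{sec:hooks}

Only the first diagonal is used in this subsection. Given a set of marked rows, the \emph{threshold} $h_c$ of a class $c$ is the number of marked rows in classes $b$ with $b<c$ or $b=c\notin I$. The proof of Lemma~\ref{lem:class} shows that the marked rows form the diagonal exactly when, in every class $c$,
\begin{equation}\label{eq:marks}
 \text{unmarked rows have length}\le h_c,\qquad
 \text{marked rows have length}\ge h_c+[c\in I].
\end{equation}
With the diagonal marked, call class $c$ \emph{full} if an unmarked row attains the first bound, and \emph{tight} if a marked row attains the second.

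We attach a \emph{letter} to each $\la\in\PI$. If no class is tight, the letter is $m+1$. Otherwise let $b$ be the first tight class. The letter is then the last full class greater than $b$, or $b$ itself if there is none.

\begin{defn}
The operator $\theta_{m+1}$ lengthens every marked row by one. For $a\le m$, call a class $c$ \emph{upper} if $a\lhd c$ and \emph{lower} otherwise. The operator $\theta_a$ lengthens by one every marked row in the upper classes, and also does the following. All conditions and thresholds refer to the original partition.
\begin{enumerate}[(i)]
\item If no lower class is tight, it adds a marked row of class $a$ and length $h_a+1$.
\item If some lower class is tight and no upper class is full, it adds an unmarked row of class $a$ and length $h_a$.
\item Otherwise let $f$ be the first full upper class. It lengthens by one, and marks, a longest unmarked row of class $f$. It then adds a row as in (ii).
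\end{enumerate}
\end{defn}

For $m=1$ and $I=\emptyset$, the operator $\theta_2$ lengthens the arm of each diagonal hook. The operator $\theta_1$ lengthens each leg, and starts a new hook when possible. These are Burge's operators as described in~\cite[Section~4]{Irv}.

\begin{prop}\label{prop:theta}
Each $\theta_a$ is a bijection from $\PI$ onto the set of partitions with letter $a$. If $\la$ has letter $c$, then $d_1(\theta_a\la)=d_1(\la)+[a\lhd c]$, and the diagram of $\theta_a\la$ has $d_1(\theta_a\la)$ more cells than that of $\la$.
\end{prop}

\begin{proof}
For $a=m+1$ everything is immediate from~\eqref{eq:marks}. Let $a\le m$. A partition has letter $a$ exactly when one of the following mutually exclusive conditions holds:
\begin{enumerate}[(A)]
\item $a$ is the first tight class, no class greater than $a$ is full, and $a$ is not full if $a\notin I$;
\item some lower class is tight, $a$ is full, and no class greater than $a$ is full.
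\end{enumerate}

In case (i) put $f=a$. In cases (i) and (iii), the threshold rises by one in each class greater than $f$, and in class $f$ if $f\notin I$. No other threshold changes, and none changes in case (ii). Wherever the threshold rises, the old marked rows have been lengthened, except in class $a\notin I$ in case (i), which was not tight. The newly marked row attains the second bound in~\eqref{eq:marks}. So~\eqref{eq:marks} still holds, class $f$ is tight, and the classes whose threshold rose are not full. Rows in a class from $I$ remain distinct: the newly marked row is shorter than the lengthened ones in its class, and a row of length $h_a$ is added to class $a\in I$ only when that length is vacant.

It follows that case (i) produces a partition satisfying (A). Cases (ii) and (iii) produce one satisfying (B), since a class $f\in I$ with $f>a$ loses its only row of length $h_f$. After case (ii) no upper class is tight, while after case (iii) the first tight upper class is $f$. So the image determines the case and $f$.

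Conversely, given (A), delete a shortest marked row of class $a$, and shorten by one the remaining marked rows in upper classes. Given (B), delete a longest unmarked row of class $a$ and shorten by one the marked rows in upper classes. If in (B) some upper class was tight, also unmark a shortest marked row in the first such class $f$.

Thresholds now drop only in classes that were not full. A row that is shortened and stays marked, in a class whose threshold is unchanged, did not attain its bound. The newly unmarked row has length equal to the new $h_f$, which is positive because a lower class is tight. So~\eqref{eq:marks} holds and all lengths are positive. If $f\in I$, no other row of class $f$ has length $h_f$, because either $f$ was not full or $f=a$ and that row was deleted. The result therefore lies in $\PI$. It falls under case (i), (ii) or (iii) respectively, with the same $f$, and the two constructions undo each other.

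Finally, $d_1$ increases by one except in case (ii), and case (ii) occurs exactly when the letter of $\la$ is a lower class. The upper classes contain $d_1(\la)-h_a$ marked rows. So $d_1(\la)$ cells are added in case (ii), and $d_1(\la)+1$ in the other cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:durfee}(2)]
As in Section~\ref{sec:code}, Proposition~\ref{prop:theta} shows that each $\la\in\PI$ equals $\theta_{w_1}\cdots\theta_{w_l}(\emptyset)$ for a unique $w=\Theta(\la)\in\W$, and that $\la$ has letter $w_1$. By induction $d_1(\la)=\asc(w)$, and the diagram of $\la$ has $\comaj(w)$ cells. Each $\theta_a$ with $a\le m$ adds one row of class $a$. Hence $\wt(\la)=t^{\comaj(w)}\prod_{w_i\le m}(x_{w_i}/t)$. Now compare with Theorem~\ref{thm:code}.
\end{proof}

\begin{exmp}
Take $k=3$ in $\Pset$, so that $m=2$ and $I=\emptyset$. The partition $\la=(11,6,3,2,2,1)$ has $\Omega(\la)=312232113$ and $\mu_3(\la)=3$. We apply the operators $\theta_a$ from right to left, omitting the first, which fixes $\emptyset$. Row lengths of the two classes are written on either side of a bar.
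\[
 \emptyset\xrightarrow{1}(1|\,)\xrightarrow{1}(11|\,)\xrightarrow{2}(11|1)\xrightarrow{3}(21|1)
 \xrightarrow{2}(21|21)\xrightarrow{2}(21|221)\xrightarrow{1}(221|321)\xrightarrow{3}(331|421).
\]
The result is $(8,5,5,4,2,1)$. Like $\la$ it has size $25$, three odd parts and three even parts, and it has $d_1=3$.
\end{exmp}

In this example $\mu_3^{(2)}(\la)=4$, whereas the image has $d_1+d_2=5$. So $\Theta^{-1}\Omega$ does not match the higher terms, and we do not have an explicit bijection proving all of Theorem~\ref{thm:durfee}(1).

\section{Bounding the Largest Part}\label{sec:bounded}

When the parts are bounded, the Hall--Littlewood function is replaced by a sum of products of Gaussian binomials. Consider a sequence of partitions $\boldsymbol\nu=(\nu^{(1)},\nu^{(2)},\dots)$. Let $g_i^{(a)}$ be the length of column $i$ of $\nu^{(a)}$, and put $f_i^{(a)}=g_i^{(a)}-g_{i+1}^{(a)}$ and $\sigma_i^{(a)}=g_1^{(a)}+\dots+g_i^{(a)}$. Given $N\ge1$, set $\sigma_i^{(0)}=(N+1)i$ and
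\[
 v_i^{(a)}=\sigma_i^{(a-1)}-2\sigma_i^{(a)}+\sigma_i^{(a+1)},\qquad
 \cc(\boldsymbol\nu)=\sum_{a,i\ge1}g_i^{(a)}\bigl(g_i^{(a)}-g_i^{(a+1)}\bigr).
\]
For $\eta\vdash n$, let $\mathcal C(\eta)$ be the set of $\boldsymbol\nu$ such that $|\nu^{(a)}|=\eta_a+\eta_{a+1}+\cdots$ for all $a$, and $v_i^{(a)}\ge0$ whenever $f_i^{(a)}>0$.

\begin{thm}\label{thm:bounded}
For all $m$, $I$, $N\ge1$ and $\nu\vdash n\ge1$,
\[
 \sum_{\substack{\la\in\PI,\ \la_1\le Nm\\ \sh(\la)=\nu}}\wt(\la)
 =\sum_{\eta\vdash n}s_\eta^I
 \sum_{\substack{\boldsymbol\nu\in\mathcal C(\eta)\\ \nu^{(1)}=\nu}}
 t^{\cc(\boldsymbol\nu)-n}\prod_{f_i^{(a)}>0}\qbinom{v_i^{(a)}+f_i^{(a)}}{f_i^{(a)}} .
\]
\end{thm}

The proof uses the rigged configuration bijection, and we first state what is needed; see~\cite{LPS} for an exposition. Fix $s\ge2n$. A \emph{path} is a sequence $b_0,\dots,b_N$ of $s$-element multisets of positive integers. It is \emph{highest} if placing an entry $j$ in row $c$, for each letter $c$ of each $b_j$, gives a semistandard tableau. Its weight is the shape of that tableau.

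Let $B$ and $b$ be multisets with $|B|\le|b|$. Take the letters of $B$ in any order. Pair each with the least larger unpaired letter of $b$, or, if there is none, with the least unpaired letter of $b$. Let $H(B,b)$ be the number of pairs of the first kind, and $R(B,b)$ the multiset of paired letters of $b$. Neither depends on the order chosen; this is the rule of~\cite{NY} for the local energy and the combinatorial $R$-matrix.

The bijection of~\cite{KR,KSS} sends the highest paths of weight $((N+1)s-n,\eta)$ to the pairs $(\boldsymbol\nu,J)$, where $\boldsymbol\nu\in\mathcal C(\eta)$ and $J$ consists of a partition inside an $f_i^{(a)}\times v_i^{(a)}$ rectangle for each $f_i^{(a)}>0$. With $J$ recording the coriggings, it has the following properties.
\begin{enumerate}[(R1)]
\item $\cc(\boldsymbol\nu)+|J|=\sum_{j=1}^N(N+1-j)H(b_{j-1},b_j)$; see~\cite{KSS,KSY}.
\item Let $1\le r\le n$, let $B_0$ consist of $r$ ones, and put $B_{j+1}=R(B_j,b_j)$. Then $\sigma_r^{(1)}=\sum_{j=0}^NH(B_j,b_j)$; see~\cite[Section~4]{Sak}.
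\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The bound restricts level words to the letters $0,\dots,N-1$, a condition preserved by Knuth moves. Replace each level $l$ by $j=N-l$. The Knuth classes are then indexed by semistandard tableaux $Y$ with entries in $[N]$. By Lemma~\ref{lem:level}, the proof of Lemma~\ref{lem:upper} and~\eqref{eq:super}, the left side is the sum of $t^{|u|}s_\eta^I$ over those $Y$ whose row word $u$, written in levels, has $\sh(u)=\nu$. Here $\eta$ is the shape of $Y$.

Given $Y$, let $b_j$ contain a letter $a+1$ for each entry $j$ in row $a$, and pad it with ones to size $s$. Since $s\ge2n$, this is a bijection onto the highest paths of weight $((N+1)s-n,\eta)$. Each $b_j$ has at least $n$ ones, so $H(b_{j-1},b_j)$ is the number of entries $j$ in $Y$. Then (R1) gives $|u|=\cc(\boldsymbol\nu)+|J|-n$.

It remains to show that $\sh(u)=\nu^{(1)}$. Represent an entry $j$ in row $a$ by the integer $a+jn$. The row word reads the rows from bottom to top, so~\eqref{eq:wordorder} is dual to the order~\eqref{eq:order} on these integers for the parameters $(n,\emptyset)$. In (R2), keep the $r$ letters of $B_j$ in numbered slots. Always pair them in slot order, and put each partner in the slot of the letter it was paired with. A slot holding $c$ takes the least available letter of $b_j$ exceeding $c$, and resets to $1$ if there is none. Thus the first slot traces out the forward chain of the configuration, the second traces out the forward chain of what remains, and so on. By Lemma~\ref{lem:greedy}, $\sum_jH(B_j,b_j)$ is the $r$-th measure. So (R2) gives $\sh(u)=\nu^{(1)}$, and summing over $J$ completes the proof.
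\end{proof}

\end{document}
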